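\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{urem}{Remark}

\begin{document}

\title{On degree anti-Ramsey numbers of forests and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The degree anti-Ramsey number $AR_d(H)$ is the least possible maximum degree of a graph that contains a rainbow copy of $H$ however its edges are properly coloured. Gilboa and Hefetz determined this number for all forests, using Bollob\'as's theorem on set pairs, and bounded it for all cycles, using a topological version of Hall's Theorem. We prove each of these two theorems by a direct greedy embedding into an explicit graph. For cycles the argument gives the slightly stronger bound $AR_d(C_k) \leq 2k-4$ for every $k \geq 3$.
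\end{abstract}

\section{Introduction} \label{sec:intro}

A subgraph of an edge coloured graph is \emph{rainbow} if no colour occurs on it twice. Say that a graph $G$ \emph{forces} a graph $H$ if $G$ contains a rainbow copy of $H$ under each of its proper edge colourings. Alon~\cite{Alon} defined the \emph{degree anti-Ramsey number} $AR_d(H)$ as the least maximum degree of a graph that forces $H$. Minimizing the number of vertices instead gives the \emph{local anti-Ramsey number} $AR(H)$, and minimizing the number of edges gives the \emph{size anti-Ramsey number} of Axenovich, Knauer, Stumpp and Ueckerdt~\cite{AKSU}.

Vizing's Theorem~\cite{Vizing} states that a graph of maximum degree $\Delta$ has a proper edge colouring with at most $\Delta+1$ colours. A rainbow copy of $H$ needs $e(H)$ colours, so, as Alon pointed out,
\begin{equation} \label{eq:lower}
AR_d(H) \geq e(H) - 1.
\end{equation}
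He also observed that equality holds for matchings with three or more edges, and that $AR_d(F) \leq e(F)$ for all forests $F$. Gilboa and Hefetz~\cite{GH} went on to find the exact value for forests and an upper bound for cycles. Our purpose is to give simpler proofs of both of these results, the two principal theorems of their paper. Apart from~\eqref{eq:lower}, the proofs rely on no outside result.

We start with forests. Isolated vertices have no effect on $AR_d$, and we assume throughout that our forests have none.

\begin{theorem}[{\cite[Theorem 1.3]{GH}}] \label{thm:forest}
If $F$ is a star or consists of two disjoint edges, then $AR_d(F) = e(F)$. Every other forest $F$ satisfies $AR_d(F) = e(F) - 1$.
\end{theorem}

The proof in~\cite{GH} first treats trees, using regular graphs of large girth whose chromatic index exceeds their degree. These come from random regular graphs when the degree is even, and from a construction with a cut-vertex when it is odd. It then passes to forests by induction on the number of components, applying Bollob\'as's theorem on set pairs~\cite{Bollobas} at each step. We keep the idea of~\cite[Lemma 3.1]{GH}: early in the embedding, use a colour that is absent from the vertex where the last leaf will be attached. We show that this handles all forests at once, so that the induction and Bollob\'as's theorem disappear. The host graph also need not be regular, and so one explicit construction serves for all degrees.

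For cycles, \cite[Theorem 1.4]{GH} states that $AR_d(C_k)$ is at most $2(k-1)$ for even $k$ and at most $2(k+2)$ for odd $k$. Both bounds are contained in the following.

\begin{theorem} \label{thm:cycles}
If $k \geq 3$, then
$$
AR_d(C_k) \leq 2k-4 \,.
$$
\end{theorem}

The proof in~\cite{GH} estimates the fractional widths of auxiliary hypergraphs and applies the topological Hall theorem of Aharoni, Berger and Meshulam~\cite{ABM}. Ours uses only the pigeonhole principle. Its closest predecessor is the bound on size anti-Ramsey numbers of cycles in~\cite{AKSU}, where every second vertex of $C_k$ is replaced by a set and a rainbow cycle is chosen greedily. That graph has maximum degree $4k - O(1)$. The new ingredient here is a pattern of set sizes with period four, which halves the degree and still permits a greedy choice.

\begin{urem}
The remaining theorem of~\cite{GH} is the bound $AR(H) \leq k(e(H)-1) + v(H)$ for graphs $H$ of degeneracy $k$. Its proof there is already a direct greedy one, and we claim no simplification of it. One embeds the vertices in an order in which each has at most $k$ earlier neighbours. At each step fewer than $v(H)$ vertices are occupied, and each earlier neighbour excludes at most $e(H)-1$ more through colours already used.
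\end{urem}

\subsection{Notation}
All graphs are finite and simple. We write $v(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of $G$, and $C_k$ for the cycle with $k$ edges. A graph has \emph{girth} at least $g$ if it has no cycle with fewer than $g$ edges. Given an edge colouring $c$, we write $N_c(u)$ for the set of colours on the edges at a vertex $u$. If $c$ is proper, then $|N_c(u)|$ is the degree of $u$.

Section~\ref{sec:forests} contains the proof of Theorem~\ref{thm:forest}, and Section~\ref{sec:cycles}, which is independent of it, contains the proof of Theorem~\ref{thm:cycles}. We close with some remarks in Section~\ref{sec:open}.

\section{Degree anti-Ramsey numbers of forests} \label{sec:forests}

The following lemma combines two known devices: Biggs's Cayley graphs of large girth~\cite{Biggs88, Biggs98}, and the standard trick of subdividing an edge of a regular graph of even order. We give the proof in full.

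\begin{lem} \label{lem:core}
For every $k \geq 2$ there is a connected graph $B$ of maximum degree $k$ and girth at least $k+2$ whose edges cannot be properly coloured with $k$ colours.
\end{lem}

\begin{proof}
Let $W$ be the set of words of length at most $k+1$ over $\{1, \ldots, k\}$ in which consecutive letters differ. For each letter $i$, let $s_i$ be the involution of $W$ that exchanges $w$ and $wi$ whenever both lie in $W$, and fixes all other words. If $i_1 \ldots i_t \in W$ is non-empty, then $s_{i_1} \cdots s_{i_t}$, applied from left to right, takes the empty word to $i_1 \ldots i_t$, so it is not the identity. Hence the Cayley graph of the group generated by $s_1, \ldots, s_k$, with edges $\{g, g s_i\}$, is connected, $k$-regular and of girth at least $k+2$. Its order $n$ is even, as the edges $\{g, g s_1\}$ form a perfect matching.

Subdivide one edge to obtain $B$. A matching on its $n+1$ vertices has at most $n/2$ edges, so $k$ matchings cannot cover its $kn/2+1$ edges.
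\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
A star forces itself and lies in no graph of smaller maximum degree. Two disjoint edges are forced by the disjoint union of a triangle and an edge, but not by a graph of maximum degree at most $1$, where one colour suffices. Any other forest $F$ has $k+1$ edges for some $k \geq 2$, and by~\eqref{eq:lower} it is enough to force $F$ with maximum degree $k$.

Start with the graph $B$ of Lemma~\ref{lem:core} and repeat the following $k+1$ times: attach new leaves to each existing vertex until its degree is $k$. The resulting graph $B^+$ has maximum degree $k$ and the same cycles as $B$, and all its vertices within distance $k$ of $B$ have degree $k$. Let $G$ consist of disjoint copies $B^+_T$ of $B^+$, one for each component $T$ of $F$, and let $B_T$ be the copy of $B$ in $B^+_T$. Fix a proper edge colouring $c$ of $G$.

We first select a leaf $\ell$ of $F$, its neighbour $x$ and an edge $yz$ disjoint from $\ell x$. We map $x, y, z$ to vertices $u, v, w$ of $G$, respectively, in such a way that
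\begin{equation} \label{eq:missing}
c(vw) \notin N_c(u).
\end{equation}
\begin{description}
\item [Case 1:] $F$ is a tree. As it is not a star, a longest path has at least four vertices; let $\ell, x, y, z$ be the first four. Since $B_F$ is connected and carries more than $k$ colours, it has an edge $uv$ with $N_c(v) \not\subseteq N_c(u)$. Choose an edge $vw$ of $G$ satisfying~\eqref{eq:missing}. Necessarily $w \neq u$.

\item [Case 2:] $F$ is disconnected. Take a pendant edge $\ell x$ in a component $S$ and an edge $yz$ in another component $S'$. Let $u$ be any vertex of $B_S$. Since $B_{S'}$ carries more than $k$ colours, it has an edge $vw$ satisfying~\eqref{eq:missing}. Also map one vertex of each remaining component $T$ into $B_T$.
\end{description}

In both cases we have a rainbow partial embedding in which each component $T$ is represented by a subtree meeting $B_T$. Grow these subtrees one edge at a time, leaving $x\ell$ until last. Suppose that the next edge is to be attached at a vertex $p$ of $G$. At most $k$ edges have been embedded, so $p$ is within distance $k$ of some $B_T$, and $|N_c(p)| = k$. At most $k-1$ colours of $N_c(p)$ have been used. Indeed, before the last step at most $k-1$ edges have been embedded, while at the last step $p = u$ and one of the $k$ used colours lies outside $N_c(u)$ by~\eqref{eq:missing}.

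We can therefore take an edge at $p$ with an unused colour. Its other end is unoccupied, since otherwise it would close a cycle of length at most $k+1$ with the subtree containing $p$. Thus every step succeeds, and we obtain a rainbow copy of $F$.
\end{proof}

\section{Degree anti-Ramsey numbers of cycles} \label{sec:cycles}

When the vertices of a rainbow $C_k$ are chosen greedily, a vertex needs one candidate if neither of its neighbours has been chosen, about $k$ candidates if one has, and about $2k$ if both have. We arrange these three kinds of vertices in the repeating pattern $1, k, 2k, k$, in which entries two places apart always sum to about $2k$.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
A triangle forces itself, so let $k = 4q + r$ with $q \geq 1$ and $0 \leq r \leq 3$. Take disjoint sets $V_0, \ldots, V_{k-1}$, with indices modulo $k$, whose sizes are, in order, $q$ repetitions of
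$$
1, \quad k-2, \quad 2k-5, \quad k-2,
$$
followed by the first $r$ terms of $1, 1, 2$. Form $G$ by joining all of $V_i$ to all of $V_{i+1}$ for every $i$. A vertex of $V_i$ has degree $|V_{i-1}| + |V_{i+1}|$. For $i = 1, 3, \ldots, 4q-1$ the two summands are $1$ and $2k-5$, and otherwise both are at most $k-2$. Hence $\Delta(G) = 2k-4$.

Fix a proper edge colouring $c$ of $G$. We choose vertices $x_i \in V_i$ in three rounds. A colour is \emph{used} if it appears on an edge $x_j x_{j+1}$ both of whose ends have been chosen, and we ensure that no colour is used twice.
\begin{description}
\item [Round 1:] Choose $x_0, x_4, \ldots, x_{4q}$ and all $x_i$ with $4q < i < k$. The only edges this creates are the $r$ edges of the path $x_{4q} x_{4q+1} \ldots x_k$, where $x_k = x_0$. If $r \leq 2$, this path is rainbow because $c$ is proper. If $r = 3$, then $|V_{k-1}| = 2$, and we make the path rainbow by choosing $x_{k-1}$ with $c(x_{k-1} x_0) \neq c(x_{k-3} x_{k-2})$.

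\item [Round 2:] Choose $x_i$ for $i = 1, 3, \ldots, 4q-1$ in turn. Exactly one of $x_{i-1}, x_{i+1}$ has been chosen. Thus two consecutive vertices of the cycle are still missing, and at most $k-3$ colours are used. The chosen neighbour sends $k-2$ edges of different colours to $V_i$, so one of them has an unused colour. Let $x_i$ be its end in $V_i$.

\item [Round 3:] Choose $x_i$ for $i = 2, 6, \ldots, 4q-2$ in turn. At most $k-2$ colours are used, and one of them, $c(x_{i-2} x_{i-1})$, cannot appear between $x_{i-1}$ and $V_i$. So at most $k-3$ vertices of $V_i$ are joined to $x_{i-1}$ in a used colour, and likewise for $x_{i+1}$. As $|V_i| = 2k-5 > 2(k-3)$, some $x_i \in V_i$ is joined to both in unused colours. These two colours differ because $c$ is proper.
\end{description}
The cycle $x_0 x_1 \ldots x_{k-1} x_0$ is rainbow, so $G$ forces $C_k$.
\end{proof}

\section{Concluding remarks and open problems} \label{sec:open}

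\noindent \textbf{Short cycles.} Theorem~\ref{thm:cycles} includes the bounds $AR_d(C_4) \leq 4$ and $AR_d(C_5) \leq 6$, which are obtained separately in~\cite{GH}. It is sharp for $k = 3$ and, by~\cite[Proposition 1.5]{GH}, for $k = 4$. We do not know whether it is sharp for $k = 5$.

\bigskip

\noindent \textbf{Long cycles.} We do not claim that $2k-4$ is the best available bound for large $k$. The estimate $AR(C_k) \leq (7/4 + o(1))k$ is recorded in~\cite{AKSU}, where it is attributed to Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Schelp~\cite{GRSS}. Moreover, Alon, Pokrovskiy and Sudakov~\cite{APS} found a rainbow cycle of length at least $n - O(n^{3/4})$ in every properly edge coloured $K_n$. These results are asymptotic and need considerably longer arguments, whereas Theorem~\ref{thm:cycles} covers every length.

\bigskip

\noindent \textbf{The number of edges.} The graph of Section~\ref{sec:cycles} has $\Theta(k^3)$ edges, against $\Theta(k^2)$ for those of~\cite{AKSU} and~\cite{GH}. This plays no role for $AR_d$, but it means that our construction does not recover their bounds on size anti-Ramsey numbers.

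\end{document}
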